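\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PK}{\mathcal{P}}
\newcommand{\PT}{\mathbf{P}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\m}[1]{\mathrm{#1}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\coh}{\asymp}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Interpretation of the C-systems of unannotated type theories}

\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
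\end{center}

\begin{abstract}
We give a general construction of homomorphisms from regular sub-quotients of Voevodsky's C-systems $CC(R,R)$ to C-systems defined by universes. It applies to theories whose terms carry no type annotations, for which we show that initiality can fail.

We use it to interpret in simplicial sets Martin-L\"of's polymorphic type theory, extended by univalent universes and untyped conversion. The only annotation retained is the motive of the eliminator of the intensional identity type. This is optimal: a choice of annotations is consistent with univalence if and only if it includes that motive. The part of the theory formed by products, sums of families, identity types and univalent universes is interpreted in every Grothendieck $\infty$-topos.
\end{abstract}

\subsection{Introduction}

In \cite{V1} Voevodsky associates with a type theory, given by expressions and four sets of judgements, a regular sub-quotient of a C-system $CC(R,LM)$. We call it the term C-system. To give the theory a meaning one needs a homomorphism from it to a C-system of sets or of homotopy types. Such homomorphisms were to be supplied by the initiality conjecture, which asserts, for suitable rules, that the term C-system is initial among C-systems with operations corresponding to the rules.

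Initiality is known when every symbol records the types which occur in its rule. It was proved for the Calculus of Constructions by Streicher \cite{St}, for Martin-L\"of type theory by Brunerie, de Boer, Lumsdaine and M\"ortberg \cite{dB}, and for theories presented in a logical framework by Uemura \cite{Ue}. Some annotations can be dropped and then restored uniquely. This was shown by Streicher, and recently by Coquand and Sterbac \cite{CS} for products and cumulative universes. In their syntax an abstraction keeps its domain, and their proof uses the injectivity of $\Pi$ in the annotated theory.

The syntax of Martin-L\"of \cite{ML82} and of the book \cite{NPS} is {\em polymorphic}. Abstractions have no domains, pairs and injections do not mention their types, and an eliminator does not mention its {\em motive}, the family into which it eliminates. The signature displayed in \cite[Example 7.2]{V1} also omits most of this information. A term then has many types, and a judgement has derivations which are essentially different. Proposition \ref{noninit} shows that initiality fails for such theories, and that an interpretation need not exist even in the simplicial C-system constructed as in \cite{KL}.

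In this paper we construct interpretations without initiality. An expression denotes the set of all the typed values which it could have. A binary relation, called coherence, guarantees that this set contains at most one value of each type. Theorem \ref{general} reduces the construction of a homomorphism to one condition for each symbol and one for each rule. These conditions are checked separately, so that the results for different type formers can be combined. No use is made of normalization, subject reduction or uniqueness of types.

There are three applications.
\begin{enumerate}
\item Let $\PT$ be the polymorphic theory with $\Pi$, $\Sigma$, $W$, binary sums, finite types, natural numbers, a strict equality with the reflection rule, intensional identity types, cumulative univalent universes and untyped conversion. Its only annotation is the motive of the identity eliminator $\s{J}$. Then $\PT$ has an interpretation in simplicial sets (Theorem \ref{main}). The two equalities are combined as in \cite{V4}.
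\item For any choice of annotations, intensional type theory with univalence is consistent if and only if $\s{J}$ records its motive (Theorem \ref{sharp}). Without the motive the theory proves uniqueness of identity proofs. This applies to the intensional rules of \cite{NPS}, so the independence theorem of Hofmann and Streicher \cite{HS} does not extend to them.
\item The part of $\PT$ formed by $\Pi$, $\Sigma$, identity types and univalent universes has an interpretation in every Grothendieck $\infty$-topos (Theorem \ref{topos}). This carries the corresponding part of Shulman's theorem \cite{Sh} over to unannotated syntax with untyped conversion.
\end{enumerate}

The closest earlier work is Howe's set-theoretic semantics of Nuprl \cite{Ho}. The idea that an untyped term is approximated by at most one element of each type is his, and the language of coherence is Girard's \cite{Gi}. We replace Howe's evaluation relation by a compositional construction in a topos, and show that it is compatible with univalence. Untyped terms with annotated transport are also used in computational cubical type theory \cite{AFH,CH}, where univalence holds in a model made of programs. The homotopy-theoretic input of our models is taken from \cite{KL,Sh}. The derivation of uniqueness of identity proofs in (2) is short and may have been noticed before, but we know of no reference.

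We do not prove that $\PT$ is conservative over an annotated theory. Nor do we treat resizing rules, or subtyping other than the inclusion of universes.

Notation: We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\dots<\kappa_\omega$, and with a proper class of them in Section \ref{sec.topos}. The set of sets of rank $<\alpha$ is denoted by $H_\alpha$. Formulas with elements and subsets of presheaves are read in the internal language of the topos, except where we speak of simplices.

\subsection{Coherent operations and homomorphisms of C-systems.}

Fix a signature with binding. A symbol of arity $(k_1,\dots,k_m)$ has $m$ arguments and binds $k_j$ variables in the $j$-th one. Let $R$ be the monad of expressions modulo $\alpha$-equivalence and put $R_n=R(\{1,\dots,n\})$. An element of $R_n$ is a variable or has the form $S(e_1,\dots,e_m)$ with $e_j\in R_{n+k_j}$.

By a {\em type theory} we mean four sets of judgements, of the forms $\Gamma\rhd$, $\Gamma\vdash t:T$, $\Gamma\vdash T=T'$ and $\Gamma\vdash t=t':T$, which satisfy the conditions of \cite[Proposition 6.2]{V1}. These are the following.
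\begin{enumerate}
\item[(S1)] The empty context is well formed, and $\Gamma,T\rhd$ implies $\Gamma\rhd$. Each of $\Gamma\vdash t:T$ and $\Gamma\vdash T=T'$ implies $\Gamma,T\rhd$. The judgement $\Gamma\vdash t=t':T$ implies $\Gamma\vdash t:T$.
\item[(S2)] Both equalities are symmetric, transitive, and reflexive on well-formed types and terms.
\item[(S3)] An equality persists when a type in its context, or the type of its two terms, is replaced by an equal type.
\item[(S4)] The last variable of a context has its declared type.
\item[(S5)] Judgements are stable under weakening and under substitution of a term for a variable. Substitutions of equal terms give equal results.
\end{enumerate}
The first two sets define a C-subsystem of $CC(R,R)$ and the other two a regular congruence on it. The quotient is the {\em term C-system}. Since (S1)--(S5) are closure conditions, any family of rules generates a type theory.

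Let $\E$ be a category of presheaves and $p:\widetilde{\T}\to\T$ a morphism in $\E$. We write $\El A$ for the fiber of $p$ over $A\in\T$. Recall the C-system $CC(\E,p)$ of \cite{V3}. An object is a sequence $(A_1,\dots,A_n)$, where
$$X_0=1,\qquad A_{k+1}:X_k\to\T,\qquad X_{k+1}=\textstyle\sum_{x\in X_k}\El(A_{k+1}x).$$
Morphisms are the morphisms in $\E$ between the presheaves $X_n$. We use one letter $X$ for the sequence and for $X_n$. A {\em type over $X$} is a morphism $A:X\to\T$, and a {\em term} of $A$ is a section of $A^*p$.

\begin{definition}
A coherence structure on $p$ is an object $K$ with a symmetric relation $\coh$ and morphisms $\iota:\T\to K$ and $\widetilde{\T}\to K$, the second written $(A,a)\mapsto[a:A]$, such that
$$\iota A\coh\iota B\iff A=B,\qquad\qquad [a:A]\coh[b:A]\iff a=b.$$
\end{definition}

Elements of $K$ are called tokens, and $\coh$ is read ``is coherent with''. It is not assumed to be transitive. Let $\PK$ be the power object of $K$. For $c,c'\in\PK$ write $c\coh c'$ if every element of $c$ is coherent with every element of $c'$. Extend $\coh$ and $\subset$ to tuples componentwise. For monotone maps $F,F':\PK^k\to\PK$ write $F\coh F'$ if $c\coh c'$ implies $F(c)\coh F'(c')$.

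\begin{definition}
A coherent operation of arity $(k_1,\dots,k_m)$ is a morphism $O$ which assigns an element $O(F_1,\dots,F_m)$ of $\PK$ to monotone maps $F_j:\PK^{k_j}\to\PK$, such that:
\begin{enumerate}
\item $O$ is monotone for the pointwise inclusion of its arguments,
\item if $F_j\coh F'_j$ for all $j$, then $O(F_1,\dots,F_m)\coh O(F'_1,\dots,F'_m)$.
\end{enumerate}
\end{definition}

Suppose that each symbol $S$ has been assigned a coherent operation $O_S$ of its arity. For $e\in R_n$ define $\den{e}:\PK^n\to\PK$ by
$$\den{k}(c)=c_k,\qquad \den{S(e_1,\dots,e_m)}(c)=O_S\big(\den{e_1}(c,-),\dots,\den{e_m}(c,-)\big).$$

\begin{lemma}\label{den}
The map $\den{e}$ is well defined and monotone, $\den{e}\coh\den{e}$, and
$$\den{e(f_1/1,\dots,f_n/n)}(c)=\den{e}(\den{f_1}c,\dots,\den{f_n}c).$$
\end{lemma}
\begin{proof}
By induction on $e$. Monotonicity and coherence pass through a symbol by the two conditions of the definition. The formula is proved first when the $f_i$ are variables. This shows that $\den{f}$ does not depend on variables added by weakening, which is what is needed to pass under a binder in the general case.
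\end{proof}

Let $X=(A_1,\dots,A_n)$. An element $x\in X$ has $n$ coordinates, each with a specified type. Let $\rho x\in\PK^n$ be the tuple of the singletons of their tokens. Then $\rho x\coh\rho x$. We say that $e\in R_n$ {\em realizes} a type $A$ over $X$, respectively a term $a$ of $A$, if for all $x\in X$
$$\iota(Ax)\in\den{e}(\rho x),\qquad\text{respectively}\qquad [ax:Ax]\in\den{e}(\rho x).$$
A tuple $f=(f_1,\dots,f_m)$ of elements of $R_n$ realizes a morphism $\varphi:X\to Y$, where $Y$ has length $m$, if $\rho(\varphi x)\subset(\den{f_1}\rho x,\dots,\den{f_m}\rho x)$ for all $x$. We abbreviate $e(f_1/1,\dots,f_m/m)$ to $e[f]$.

\begin{lemma}\label{real}
\begin{enumerate}
\item An expression realizes at most one type over $X$ and at most one term of a given type. A tuple realizes at most one morphism $X\to Y$.
\item Let $f$ realize $\varphi:X\to Y$. If $e$ realizes a type or a term over $Y$, then $e[f]$ realizes its pull-back along $\varphi$.
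\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{den} any two elements of $\den{e}(\rho x)$ are coherent. This gives (1) for types and terms, and for morphisms by induction on the coordinates. For (2), the same lemma gives $\den{e}(\rho(\varphi x))\subset\den{e[f]}(\rho x)$.
\end{proof}

A context $\Gamma=(T_1,\dots,T_n)$ is {\em valid} if there is an object $|\Gamma|=(A_1,\dots,A_n)$ such that each $T_k$ realizes $A_k$. A judgement $\Gamma\vdash t:T$ is valid if $(\Gamma,T)$ is valid and $t$ realizes a term of the last type of $|\Gamma,T|$. This object and this term are unique by Lemma \ref{real}(1), and we call them the {\em values}. An equality judgement is valid if its two sides are valid and have the same value. A rule is valid if its conclusion is valid whenever its premises are.

\begin{theorem}\label{general}
The valid judgements form a type theory. For any type theory generated by valid rules, taking values defines a homomorphism from its term C-system to $CC(\E,p)$.
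\end{theorem}
\begin{proof}
Conditions (S1) and (S2) are immediate. Condition (S3) holds because realization depends on a context and a type only through their values.

Let $\Gamma$ and $(\Delta,T)$ be valid, with $\Gamma$ of length $n$, and let $f$ realize $\varphi:|\Gamma|\to|\Delta|$. By Lemma \ref{real}(2),
\begin{equation}\label{square}
|\Gamma,T[f]|=\varphi^*|\Delta,T|,\qquad\text{and $(f,n+1)$ realizes } q(\varphi,|\Delta,T|).
\end{equation}
By iteration, substitution of $f$ takes a valid judgement in any extension of $\Delta$ to a valid judgement, and pulls its values back along $\varphi$. The tuple $(1,\dots,n)$ realizes the projection $|\Gamma,T'|\to|\Gamma|$ for any valid $(\Gamma,T')$. This gives weakening, and also (S4) since the variable $n+1$ realizes the last coordinate. If $\Gamma\vdash t:T'$ is valid, then $(1,\dots,n,t)$ realizes the section which is its value. This gives substitution. Equal terms realize the same section, which gives the rest of (S5).

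Now consider a theory generated by valid rules. All of its judgements are valid. By \cite[Lemma 4.3]{V1}, a morphism $\Gamma\to(T_1,\dots,T_m)$ of its C-subsystem is a tuple $f$ such that $\Gamma\vdash f_k:T_k[f_1,\dots,f_{k-1}]$ for all $k$. By induction on $m$ and Lemma \ref{real}, it realizes a unique morphism $|f|$. Composition in $CC(R,R)$ is substitution, so $f\mapsto|f|$ is a functor by the same lemma. It preserves lengths, $ft$ and the projections, and by (\ref{square}) it preserves the canonical squares. Hence it is a homomorphism.

Congruent objects have equal values, by induction on their length, and so do congruent sections. A morphism $f$ whose codomain $Y$ has positive length is the composite of its section $s_f$ with $q(ft(f),Y)$, and a congruence is compatible with $f\mapsto s_f$ and $f\mapsto ft(f)$ (see \cite{V2}). By induction on the length of $Y$, congruent morphisms have equal values. So the homomorphism descends to the quotient.
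\end{proof}

The next lemma shows that a fully annotated symbol is always coherent, whatever its meaning. Consider sequences of premises $\theta=(g_1,\dots,g_m)$ of the following kind. The domain of the function $g_j$ is an iterated sum of $k_j$ types. Its values are either elements of $\T$ or elements of a prescribed type. All of these types are given as morphisms to $\T$, which depend only on $g_1,\dots,g_{j-1}$ and on the preceding coordinates. Let $\Theta$ be any subobject of the object of such sequences. Let $o:\Theta\to K$ have the form $\iota(A\theta)$ or $[a\theta:A\theta]$. Put
$$O(F_1,\dots,F_m)=\{o(\theta)\mid \theta\in\Theta,\text{ and the token of $g_j(x)$ lies in $F_j(\rho x)$ for all $j$ and $x$}\}.$$

\begin{lemma}\label{annot}
The operation $O$ is coherent.
\end{lemma}
\begin{proof}
It is clearly monotone. Let $F_j\coh F'_j$, and let $\theta$ and $\theta'$ satisfy the condition for $F$ and for $F'$ respectively. If they agree before the $j$-th place, then $g_j$ and $g'_j$ have the same domain, and $g_j(x)$ and $g'_j(x)$ are both types or are elements of the same type. Their tokens are coherent, so $g_j=g'_j$. Thus $\theta=\theta'$, and $o(\theta)\coh o(\theta)$.
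\end{proof}

Let a reduction relation be generated by certain basic steps $l\to r$, applied anywhere in an expression. The {\em untyped conversion rule} says that two types in the same context, or two terms of the same type, are equal if they are convertible. The intermediate expressions need not be typable.

\begin{lemma}\label{conv}
If reduction is confluent and $\den{l}\subset\den{r}$ for every basic step, then the untyped conversion rule is valid.
\end{lemma}
\begin{proof}
Since the operations are monotone, $\den{e}$ increases along every reduction. Therefore a common reduct of the two sides realizes both of their values. Apply Lemma \ref{real}(1).
\end{proof}

\subsection{Universes with labels.}\label{sec.univ}

Until Section \ref{sec.topos}, $\E$ is the category $sSets$. To define coherence by recursion on types we need a universe in which a type determines the way it was formed. We obtain one from Voevodsky's universe by multiplying it by a contractible object.

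We recall what we use from \cite[Sections 2 and 3]{KL}. A map is $\alpha$-small if it has fewer than $\alpha$ simplices over each simplex of the base. For inaccessible $\alpha$, an $n$-simplex of $W_\alpha$ is an isomorphism class of $\alpha$-small maps to $\Delta^n$ with well-ordered fibers. We represent it by a presheaf on $\Delta/[n]$ whose values are ordinals $<\alpha$. It is then an element of $H_\alpha$. The Kan fibrations form a subobject $U_\alpha\subset W_\alpha$, and both objects increase with $\alpha$. The following facts hold.
\begin{enumerate}
\item[(K1)] Any choice of well-orderings of the fibers of an $\alpha$-small map $Y\to X$ exhibits it as the pull-back of a universal map along some $X\to W_\alpha$. A simplex of $X$ goes to $W_\beta$, or to $U_\beta$, exactly when $Y$ is $\beta$-small, or is a $\beta$-small fibration, over that simplex.
\item[(K2)] The $\alpha$-small maps and the $\alpha$-small fibrations are closed under composition, dependent products, binary sums and $W$-types (for the latter see \cite{BM}). The $\alpha$-small fibrations are closed under fiberwise path objects, and the inclusion of constant paths is a trivial cofibration.
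\item[(K3)] $U_\alpha$ is a Kan complex, and the universal map over it is a univalent fibration.
\end{enumerate}
We use univalence in the following form. With $\m{Id}$ denoting path objects, put
\begin{equation}\label{equiv}
\m{Contr}(A)=\sum_{x\in A}\prod_{y\in A}\m{Id}(x,y),\qquad
\m{Equiv}(A,B)=\sum_{f:A\to B}\,\prod_{y\in B}\m{Contr}\Big(\sum_{x\in A}\m{Id}(fx,y)\Big).
\end{equation}
A fibration over a fibrant base $T$ is univalent if the first projection $\sum_{A,B\in T}\m{Equiv}(\El A,\El B)\to T$ is a trivial fibration.

\begin{lemma}\label{ua}
The pull-back of a univalent fibration along a trivial fibration $T'\to T$ is univalent.
\end{lemma}
\begin{proof}
The projection for $T'$ factors through $\sum_{A\in T',\,B\in T}\m{Equiv}(\El A,\El B)$. The first factor is a base change of $T'\to T$. The second is a base change of the projection for $T$.
\end{proof}

Let $L_\alpha$ be the simplicial set whose $n$-simplices are all the functions from the set of objects of $\Delta/[n]$ to $H_\alpha$. A morphism $X\to L_\alpha$ is the same as an arbitrary function from the set of simplices of $X$ to $H_\alpha$. Such functions extend along monomorphisms, so $L_\alpha\to1$ is a trivial fibration. For $i\le\omega$ put
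$$\U_i=U_{\kappa_i}\times L_{\kappa_i},\qquad \V_i=W_{\kappa_i}\times L_{\kappa_i},\qquad \T=\V_\omega .$$
Let $p:\widetilde\T\to\T$ be the pull-back of the universal map. The maps classified by $\U_i$ are exactly the $\kappa_i$-small Kan fibrations. Each $\U_i$ is a Kan complex, and $p$ is univalent over it by Lemma \ref{ua}.

We now define morphisms to $\T$, called {\em codes}, with the following domains and fibers.
\begin{center}
\begin{tabular}{lll}
code & arguments & fiber\\ \hline
$\pi(A,B)$, $\sigma(A,B)$, $w(A,B)$ & $A\in\T$, $B:\El A\to\T$ & product, sum, $W$-type\\
$A+B$ & $A,B\in\T$ & disjoint union\\
$eq(A,a,b)$ & $A\in\T$, $a,b\in\El A$ & $\{*\mid a=b\}$\\
$id(A,a,b)$ & $A\in\U_\omega$, $a,b\in\El A$ & paths from $a$ to $b$\\
$nat$, $fin_k$ & none & $\mathbf N$, $\{1,\dots,k\}$\\
$u_S$, where $S=\U_i$ or $\V_i$, $i<\omega$ & none & $S$
\end{tabular}
\end{center}
The first component of a code is a map classifying the indicated family, chosen by (K1). We use the resulting identification of the fibers without mention. The second component corresponds to the function which sends a simplex $z$ of the domain to the pair $(\text{name of the code},z)$. Distinct codes are given distinct natural numbers as names.

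Here $z$ is regarded as a set in the obvious way. For instance, in an $n$-simplex $z=(A,B)$ the entry $B$ is a function which assigns an $m$-simplex $B(\delta,x)$ of $\T$ to each $\delta:[m]\to[n]$ and each element $x$ of the fiber of $A$ over $\delta$. If $A$ and all the values of $B$ lie in $\V_i$, then $z\in H_{\kappa_i}$, because $\kappa_i$ is inaccessible. The same holds for the other domains.

The {\em components} of $\pi(A,B)$, $\sigma(A,B)$ and $w(A,B)$ are $A$ and the types $Ba$. Those of $A+B$ are $A$ and $B$, and that of $id(A,a,b)$ is $A$.

\begin{proposition}\label{codes}
\begin{enumerate}
\item Each of $\U_i$ and $\V_i$ contains $nat$ and $fin_k$ and is closed under $\pi,\sigma,w,+$. Moreover $\U_i$ is closed under $id$, $\V_i$ is closed under $eq$, $u_{\U_i}\in\U_{i+1}$ and $u_{\V_i}\in\V_{i+1}$.
\item The codes are monomorphisms with pairwise disjoint images.
\item The relation ``is a component of'' on $\T$ is internally well founded.
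\item There is a morphism $j$ which assigns to $A\in\U_\omega$, a family $C(x,y,z)\in\U_\omega$ indexed by the paths $z$ from $x$ to $y$ in $\El A$, and a family $dx\in\El\, C(x,x,\m{refl}\,x)$, elements $j(A,C,d,x,y,z)\in\El\, C(x,y,z)$ such that $j(A,C,d,x,x,\m{refl}\,x)=dx$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For the first factor use (K1), (K2) and the fact that $\U_i$ and $\V_i$ have at most $\kappa_i$ simplices. For the second factor use the bound on $z$ given above.

(2) The label of the image of $z$, evaluated at the identity of $[n]$, determines the code and $z$.

(3) For a simplex $A$ of $\T$ let $h(A)$ be the supremum of the ranks of the values of its label. Simplicial operators do not increase $h$. Let the $n$-simplex $A'$ be a component of the $n$-simplex $A$. Then $A'$, together with its label, lies in the transitive closure of a value of the label of $A$. Hence $h(A')<h(A)$.

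Now let $Q\subset X\times\T$ be a property, with parameters in $X$, which internally holds for a type whenever it holds for its components. Then $Q$ contains a simplex $(x,A)$ as soon as it contains $(x\delta,A')$ for every operator $\delta$ and every component $A'$ of $A\delta$. By induction on $h(A)$ it contains every simplex.

(4) Work over the object of all triples $(A,C,d)$, and lift the inclusion of constant paths against the fibration given by $C$.
\end{proof}

\subsection{The coherence structure on $\T$.}\label{sec.coh}

The recursion theorem for well-founded relations holds in any topos \cite[Section 6.3]{Ta}. By Proposition \ref{codes}(3) we may therefore define a relation $(T,t)\coh(T',t')$ on $\widetilde\T$ by recursion on $T$. We write $t\coh t'$ when the types are understood. The relation holds if $(T,t)=(T',t')$, or if one of the following clauses applies.
\begin{enumerate}
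\item[($\pi$)] $T=\pi(A,B)$, $T'=\pi(A',B')$, and $(A,a)\coh(A',a')$ implies $(Ba,ta)\coh(B'a',t'a')$ for all $a,a'$.
\item[($\sigma$)] $T=\sigma(A,B)$, $T'=\sigma(A',B')$, $t=(a,b)$, $t'=(a',b')$, $a\coh a'$ and $b\coh b'$.
\item[($+$)] $T=A+B$, $T'=A'+B'$, and $t,t'$ are both left injections, or both right injections, of coherent elements.
\item[($w$)] $T=w(A,B)$, $T'=w(A',B')$ and $t\,Q\,t'$. Here $Q$ is the least relation such that $\sup(a,f)\,Q\,\sup(a',f')$ whenever $a\coh a'$ and $fb\,Q\,f'b'$ for all $(Ba,b)\coh(B'a',b')$.
\item[($eq$)] $T$ and $T'$ are both in the image of $eq$.
\item[($id$)] $T=id(A,a,a)$, $T'=id(A',a',a')$, $t=\m{refl}\,a$, $t'=\m{refl}\,a'$ and $a\coh a'$.
\item[($u$)] $T=u_S$, $T'=u_{S'}$, and $t=t'$ as elements of $\T$.
\end{enumerate}
This is a disjunction, so we never have to decide whether a type is in the image of a code. In clause $(w)$ the relation $Q$ occurs only positively.

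\begin{lemma}\label{coh}
\begin{enumerate}
\item The relation $\coh$ is symmetric.
\item If $(T,t)\coh(T,t')$ then $t=t'$.
\item If $T$ and $T'$ are both in the image of $\pi$, then $(T,t)\coh(T',t')$ holds if and only if clause $(\pi)$ does. The same is true for $\sigma$, $+$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on $T$ that $(T,t)\coh(T',t')$ is equivalent to $(T',t')\coh(T,t)$ for all $t,T',t'$. By the hypothesis for the components of $T$, each clause is equivalent to its mirror image. In clause $(w)$ the two relations $Q$ have mirror generating conditions and so are converse to each other.

(2) Use induction on $T$. The codes are monomorphisms, so in each clause the primed arguments of the code equal the unprimed ones. In $(\pi)$, from $a\coh a$ we get $ta=t'a$ for all $a$. In $(\sigma)$ we get $a=a'$, after which $b$ and $b'$ have the same type and are equal. Clause $(+)$ is similar. In $(w)$ use induction on $Q$. We get $a=a'$, and then $fb=f'b$ for all $b$ since $b\coh b$. In the last three clauses the equality is immediate.

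(3) The other clauses are excluded by Proposition \ref{codes}(2). It remains to see that the clause holds when $(T,t)=(T',t')$. For $\sigma$ and $+$ this is reflexivity. For $\pi$, if $a\coh a'$ then $a=a'$ by (2), and so $ta\coh ta'$. For $w$ the same argument shows $t\,Q\,t$ by induction on $t$.
\end{proof}

In our theories an element of a universe is also a type, and an element of each larger universe. We identify the corresponding tokens. Say that $A\in\T$ and the elements $(u_S,A)\in\widetilde\T$ {\em name} $A$. An element of $\T\amalg\widetilde\T$ names at most one type. Extend $\coh$ symmetrically to $\T\amalg\widetilde\T$ by making $A\in\T$ coherent exactly with the elements which name $A$. By clause $(u)$ and the disjointness of the codes, every element which names $A$ is coherent exactly with these elements. Hence $\coh$ descends to the quotient $K$ of $\T\amalg\widetilde\T$ in which elements naming the same type are identified.

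\begin{proposition}\label{tokens}
The object $K$ is a coherence structure on $p$, and $[A:u_S]=\iota A$ for $A\in S$. If $T$ is in the image of $\pi,\sigma,w,+$ or $id$, and $[t:T]=[t':T']$, then $(T,t)=(T',t')$.
\end{proposition}
\begin{proof}
The first sentence follows from Lemma \ref{coh} and the construction. In the second, $(T,t)$ names no type, so it is not identified with any other element.
\end{proof}

\subsection{The polymorphic type theory and its interpretation.}\label{sec.main}

The theory $\PT$ has the types $\Pi(A,x.B)$, $\Sigma(A,x.B)$, $\s W(A,x.B)$, $A+B$, $\s N_k$, $\s N$ and $\s{Eq}(A,a,b)$, with the usual formation rules. It has universes $\s U_i:\s U_{i+1}$ and $\s V_i:\s V_{i+1}$ for $i<\omega$. Their elements are types, and equal elements are equal types. There are inclusions $\s U_i\subset\s U_{i+1}$ and $\s U_i\subset\s V_i\subset\s V_{i+1}$, for elements and for equalities. The $\s V_i$ are closed under all of these type formers, and the $\s U_i$ under all but $\s{Eq}$. For $A:\s U_i$ and $a,b:A$ there is a type $\s{Id}(A,a,b):\s U_i$.

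The rules for terms are as follows. We omit the common context, and the premises which say that $A$, $B$, $C$ are types and that $a$, $b$ in an equality type are terms. In the rule for $\s J$ the motive $C$ must lie in some $\s U_i$. We write $\s W$ for $\s W(A,x.B)$.
{\small
$$\begin{array}{rcl}
x:A\vdash b:B&\Rightarrow&\lambda(x.b):\Pi(A,x.B)\\
f:\Pi(A,x.B);\ a:A&\Rightarrow&\s{app}(f,a):B[a]\\
a:A;\ b:B[a]&\Rightarrow&\s{pair}(a,b):\Sigma(A,x.B)\\
c:\Sigma(A,x.B);\ x:A,y:B\vdash d:C[\s{pair}(x,y)]&\Rightarrow&\s{split}(c,xy.d):C[c]\\
a:A&\Rightarrow&\s{inl}(a):A+B\\
b:B&\Rightarrow&\s{inr}(b):A+B\\
c:A+B;\ x:A\vdash d:C[\s{inl}\,x];\ y:B\vdash e:C[\s{inr}\,y]&\Rightarrow&\s{when}(c,x.d,y.e):C[c]\\
&\Rightarrow& m_k:\s N_k\quad(1\le m\le k)\\
c:\s N_k;\ d_m:C[m_k]\ (1\le m\le k)&\Rightarrow&\s{case}_k(c,d_1,\dots,d_k):C[c]\\
&\Rightarrow&0:\s N\\
a:\s N&\Rightarrow&\s s(a):\s N\\
c:\s N;\ d:C[0];\ x:\s N,y:C[x]\vdash e:C[\s s\,x]&\Rightarrow&\s{rec}(c,d,xy.e):C[c]\\
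a:A;\ f:B[a]\to\s W&\Rightarrow&\s{sup}(a,f):\s W\\
c:\s W;\ x:A,\,y:B\to\s W,\,z:\Pi(B,v.C[\s{app}(y,v)])\quad&&\\
\vdash d:C[\s{sup}(x,y)]&\Rightarrow&\s{wrec}(c,xyz.d):C[c]\\
a:A&\Rightarrow&\s r:\s{Eq}(A,a,a)\\
a:A&\Rightarrow&\s{refl}(a):\s{Id}(A,a,a)\\
c:\s{Id}(A,a,b);\ x:A\vdash d:C[x,x,\s{refl}\,x]&\Rightarrow&\s J(xyz.C,x.d,c):C[a,b,c]
\end{array}$$}%
For each $i$ there is a constant $\s{ua}_i$ of type
$$\Pi\big(\s U_i,\,X.\,\m{Contr}(\Sigma(\s U_i,Y.\,\m{Equiv}(X,Y)))\big),$$
where (\ref{equiv}) is read as a pair of abbreviations. This is a standard form of the univalence axiom.

The basic reduction steps are
$$\begin{array}{ll}
\s{app}(\lambda(x.b),a)\to b[a], & \s{split}(\s{pair}(a,b),xy.d)\to d[a,b],\\
\s{when}(\s{inl}\,a,x.d,y.e)\to d[a], & \s{when}(\s{inr}\,b,x.d,y.e)\to e[b],\\
\s{case}_k(m_k,d_1,\dots,d_k)\to d_m, & \s J(xyz.C,x.d,\s{refl}\,a)\to d[a],\\
\s{rec}(0,d,xy.e)\to d, & \s{rec}(\s s\,a,d,xy.e)\to e[a,\s{rec}(a,d,xy.e)],
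\end{array}$$
$$\s{wrec}(\s{sup}(a,f),xyz.d)\to d[a,f,\lambda(v.\s{wrec}(\s{app}(f,v),xyz.d))].$$
The rules for equality are:
\begin{enumerate}
\item the congruence rule of each formation rule and each typing rule,
\item the untyped conversion rule, which includes the usual typed computation rules,
\item the rule $f=\lambda(x.\s{app}(f,x))$ for $f:\Pi(A,x.B)$,
\item the rules which infer $a=b:A$ and $c=\s r:\s{Eq}(A,a,b)$ from $c:\s{Eq}(A,a,b)$.
\end{enumerate}

We now assign operations to the symbols. The type formers, the universes, $m_k$, $0$ and $\s s$ record all of their premises. They are interpreted by Lemma \ref{annot}, using the codes and the evident elements. For example, $O_\Pi(c,F)$ consists of the tokens $\iota\,\pi(A,B)$ such that $\iota A\in c$ and $\iota(Ba)\in F(\{[a:A]\})$ for all $a$. The constants $\s{ua}_i$ are treated in the proof of Theorem \ref{main}.

For the other symbols write $F\at{a,b,\dots}$ for the value of $F$ on the singletons of the tokens of $a,b,\dots$, taken at their evident types. In each formula the variables not occurring on the left range over all possible values.
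\begin{align*}
\m{Lam}(F)&=\{[f:\pi(A,B)]\mid [fa:Ba]\in F\at{a}\text{ for all }a\in\El A\}\\
\m{App}(c,d)&=\{[fa:Ba]\mid [f:\pi(A,B)]\in c,\ [a:A]\in d\}\\
\m{Pair}(c,d)&=\{[(a,b):\sigma(A,B)]\mid [a:A]\in c,\ [b:Ba]\in d\}\\
\m{Split}(c,F)&=\textstyle\bigcup\{F\at{a,b}\mid[(a,b):\sigma(A,B)]\in c\}\\
\m{Inl}(c)&=\{[\m{inl}\,a:A+B]\mid[a:A]\in c\},\quad\text{and similarly }\m{Inr}(c)\\
\m{When}(c,F,G)&=\textstyle\bigcup\{F\at{a}\mid[\m{inl}\,a:A+B]\in c\}\cup\bigcup\{G\at{b}\mid[\m{inr}\,b:A+B]\in c\}\\
\m{Case}_k(c,d_1,\dots,d_k)&=\textstyle\bigcup\{d_m\mid[m:fin_k]\in c\}\\
\m{Rec}(c,d,F)&=\textstyle\bigcup\{r_n\mid[n:nat]\in c\}\\
\m{Sup}(c,d)&=\{[\sup(a,f):w(A,B)]\mid[a:A]\in c,\ [f:\pi(Ba,w(A,B))]\in d\}\\
\m{Wrec}(c,F)&=\textstyle\bigcup\{r(t)\mid[t:w(A,B)]\in c\}\\
O_{\s r}&=\{[*:eq(A,a,a)]\mid A\in\T,\ a\in\El A\}\\
\m{Refl}(c)&=\{[\m{refl}\,a:id(A,a,a)]\mid A\in\U_\omega,\ [a:A]\in c\}
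\end{align*}
In $\m{Rec}$ we put $r_0=d$ and $r_{n+1}=F(\{[n:nat]\},r_n)$. In $\m{Sup}$ the second argument of $\pi$ is a constant family. In $\m{Wrec}$ we define $r$ by recursion:
$$r(\sup(a,f))=F\big(\{[a:A]\},\{[f:\pi(Ba,w(A,B))]\},\m{Lam}(H)\big),\qquad H(v)=\textstyle\bigcup\{r(fb)\mid[b:Ba]\in v\}.$$
Finally, $\m J(F,G,c)$ consists of the tokens $[j(A,C,d,a,b,z):C(a,b,z)]$ such that $[z:id(A,a,b)]\in c$ and, for all values of the arguments,
$$\iota\,C(x,y,z')\in F\at{x,y,z'},\qquad [dx:C(x,x,\m{refl}\,x)]\in G\at{x}.$$

\begin{lemma}\label{ops}
These operations are coherent.
\end{lemma}
\begin{proof}
Monotonicity is clear, using induction on $n$ and on $t$ for the two recursors. Take two coherent lists of arguments, and mark everything belonging to the second list by a prime.

For $\m{Lam}$, if $a\coh a'$ then $F\at a\coh F'\at{a'}$, so $fa\coh f'a'$. This is clause $(\pi)$. For $\m{App}$ apply Lemma \ref{coh}(3) to $f\coh f'$. For $\m{Pair}$, $\m{Inl}$, $\m{Inr}$, $O_{\s r}$ and $\m{Refl}$ the assertion is the corresponding clause.

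For $\m{Split}$, Lemma \ref{coh}(3) gives $a\coh a'$ and $b\coh b'$, so $F\at{a,b}\coh F'\at{a',b'}$. For $\m{When}$ it shows that the two elements are injections on the same side of coherent elements, and we conclude in the same way. For $\m{Case}_k$ and $\m{Rec}$, Lemma \ref{coh}(2) gives $m=m'$ and $n=n'$. We have $d_m\coh d'_m$ by assumption and $r_n\coh r'_n$ by induction on $n$.

For $\m{Sup}$ we have $a\coh a'$ and $f\coh f'$. By Lemma \ref{coh}(3), applied to $\pi$ and then to $w$, the relation $b\coh b'$ implies $fb\,Q\,f'b'$. Hence $\sup(a,f)\,Q\,\sup(a',f')$.

For $\m{Wrec}$ it suffices to show, by induction on $Q$, that $t\,Q\,t'$ implies $r(t)\coh r'(t')$. In the inductive step $a\coh a'$, and for $b\coh b'$ we have both $fb\,Q\,f'b'$ and $r(fb)\coh r'(f'b')$. The first of these gives $f\coh f'$. The second gives $H\coh H'$, and hence $\m{Lam}(H)\coh\m{Lam}(H')$. Now use $F\coh F'$.

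For $\m J$ we have $(id(A,a,b),z)\coh(id(A',a',b'),z')$. Since the codes are disjoint, there are two possibilities. Suppose first that the two pairs are equal. Then $(A,a,b,z)=(A',a',b',z')$ because $id$ is a monomorphism. From $F\coh F'$ we get $C=C'$, and then from $G\coh G'$ we get $d=d'$. So the two results are equal. Suppose next that clause $(id)$ applies. Then $z$ and $z'$ are constant paths and $a\coh a'$. The results are $da$ and $d'a'$, whose tokens lie in the coherent sets $G\at a$ and $G'\at{a'}$.
\end{proof}

\begin{lemma}\label{red}
For every basic step $l\to r$ one has $\den l\subset\den r$.
\end{lemma}
\begin{proof}
By Lemma \ref{den} it is enough to prove the following inclusions, and the one for $\m{Inr}$.
$$\begin{array}{ll}
\m{App}(\m{Lam}F,d)\subset F(d), & \m{Split}(\m{Pair}(c,d),F)\subset F(c,d),\\
\m{When}(\m{Inl}\,c,F,G)\subset F(c), & \m{Case}_k(O_{m_k},d_1,\dots,d_k)\subset d_m,\\
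\m{Rec}(O_0,d,F)\subset d, & \m{Rec}(O_{\s s}c,d,F)\subset F(c,\m{Rec}(c,d,F)),\\
\m J(F,G,\m{Refl}\,c)\subset G(c), &
\end{array}$$
$$\m{Wrec}(\m{Sup}(c,d),F)\subset F\big(c,d,\m{Lam}(v\mapsto\m{Wrec}(\m{App}(d,v),F))\big).$$
By Propositions \ref{tokens} and \ref{codes}(2), the data which an eliminator reads from a token are the data from which the constructor formed it. Thus a token on the left of the first inclusion lies in $F\at a$ for some $[a:A]\in d$, and $F\at a\subset F(d)$ by monotonicity. The cases of $\m{Split}$, $\m{When}$, $\m{Case}_k$ and $O_0$ are the same. So is the case of $\m J$, by the equation in Proposition \ref{codes}(4).

For the successor, a token on the left lies in $r_{n+1}=F(\{[n:nat]\},r_n)$ with $[n:nat]\in c$, and $r_n\subset\m{Rec}(c,d,F)$. For $\m{Wrec}$, it lies in $r(\sup(a,f))$, where the token of $a$ is in $c$ and that of $f$ is in $d$. If $[b:Ba]\in v$ then $[fb:w(A,B)]\in\m{App}(d,v)$. Hence $H(v)\subset\m{Wrec}(\m{App}(d,v),F)$, and monotonicity completes the proof.
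\end{proof}

\begin{theorem}\label{main}
There is a homomorphism from the term C-system of $\PT$ to $CC(sSets,p)$ under which every type former, constructor and eliminator becomes the corresponding construction on simplicial sets. Types in $\s U_i$ go to Kan fibrations, $\s{Id}$ goes to the path object and $\s{Eq}$ to the diagonal. In particular, $\s N_0$ has no closed term in $\PT$.
\end{theorem}
\begin{proof}
By Theorem \ref{general} and Lemma \ref{ops} it suffices to show that the rules are valid, with the stated values.

{\em Types and universes.} The formation rules are valid by the definition of the operation in Lemma \ref{annot}. Since $[A:u_S]=\iota A$, the judgement $\Gamma\vdash A:\s U_i$ is valid exactly when $A$ realizes a type which factors through $\U_i$, and likewise for $\s V_i$. So the rules for universes follow from Proposition \ref{codes}(1).

{\em Terms.} We take the typing rules in the order listed. The compound types in a rule, such as $B[a]$ or $C[\s{pair}(x,y)]$, have the expected values by Lemma \ref{real} and the preceding rules. So valid premises provide exactly the data to which the corresponding construction in $\E$ applies. Fix an element $\gamma\in|\Gamma|$, and give the operation the arguments $\den e(\rho\gamma,-)$, where $e$ runs through the arguments of the symbol. We must show that the token of the result of the construction belongs to the value of the operation.

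For all symbols other than $\s{rec}$ and $\s{wrec}$ this is read off from the definition, with the values of the premises as witnesses. For example, in the rule for $\s{split}$ let $c$ have the value $(a,b)$ at $\gamma$. The result is $d(a,b)$. Its token lies in $F\at{a,b}$ by the last premise, and this set is one of the terms of the union.

For $\s{rec}$ let $g(n)\in\El\,C(n)$ be the function defined by recursion from the values of $d$ and $e$. Then $[g(0):C(0)]\in r_0$. If $[g(n):C(n)]\in r_n$, then $[g(n+1):C(n+1)]\in F\at{n,g(n)}\subset r_{n+1}$.

For $\s{wrec}$ let $g(t)\in\El\,C(t)$ be defined by recursion. We show that $[g(t):C(t)]\in r(t)$ by induction on $t=\sup(a,f)$. By the hypothesis the token of $g(fb)$ lies in $H\at b$ for all $b$. So the function $b\mapsto g(fb)$, with the type $\pi(Ba,\,b\mapsto C(fb))$, has its token in $\m{Lam}(H)$. The last premise and the monotonicity of $F$ now give the assertion.

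{\em Equalities.} We have seen that the value of each conclusion depends only on the values of the premises. This proves the congruence rules. The basic reduction steps are left-linear and do not overlap. They form an orthogonal combinatory reduction system, and every such system is confluent \cite{KOR}. So untyped conversion is valid by Lemmas \ref{conv} and \ref{red}. The remaining rules hold for the values, since an element of a dependent product is determined by its applications, and since $\El\,eq(A,a,b)=\{*\mid a=b\}$.

{\em Univalence.} The type of $\s{ua}_i$ is formed by the rules already considered. A term of its value is a section of the fiberwise $\m{Contr}$ of
$$Y=\textstyle\sum_{A,B\in\U_i}\m{Equiv}(\El A,\El B)\longrightarrow\U_i .$$
This map is a trivial fibration by (K3) and Lemma \ref{ua}. Therefore it has a section, and so does the map from its fiberwise path object to $Y\times_{\U_i}Y$. Together these give the required term. We interpret $\s{ua}_i$ by the singleton of its token.

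Finally, the value of $\s N_0$ is empty.
\end{proof}

\begin{remark}\rm
The verification of a rule used only the operations of the symbols which appear in it. It remains correct when the signature is enlarged. By Lemma \ref{annot} we may add any fully annotated symbols which have a meaning in $CC(sSets,p)$, together with any equations which hold there. In particular, any closed type whose value has a vertex may be added as an axiom.
\end{remark}

\subsection{The motive of $\s J$ and the failure of initiality.}

Consider the intensional part of $\PT$, obtained by omitting $\s{Eq}$ and the $\s V_i$, with the typed computation rules in place of untyped conversion. Remove the motive from $\s J$, so that its arguments are $x.d$ and $c$. A {\em choice of annotations} gives each term symbol, as additional arguments, an arbitrary selection from the remaining data of its rule: the types $A$ and $B$, the motive $C$, and the endpoints $a$ and $b$. Each choice defines a type theory with univalence. The largest choice is the fully annotated theory.

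\begin{theorem}\label{sharp}
The theory defined by a choice of annotations is consistent if and only if $\s J$ records its motive. If it does not, the theory proves, without using univalence, that every $c:\s{Id}(A,a,a)$ is propositionally equal to $\s{refl}(a)$.
\end{theorem}
\begin{proof}
Suppose that $\s J$ records its motive. Deleting the other annotations commutes with substitution and takes derivations to derivations in $\PT$. So the theory is consistent by Theorem \ref{main}.

Suppose that it does not. In the context $x,y:A,\ z:\s{Id}(A,x,y)$ consider the expression
$$t(x,y,z)=\s J(v.\s{refl}(v),z),$$
annotated with whichever of $A,x,y$ the choice requires. With the motive $\s{Id}(A,x,y)$ it has the type $\s{Id}(A,x,y)$. With the motive $\s{Id}(A,x,x)$ the same expression has the type $\s{Id}(A,x,x)$. Therefore both of
$$D_1=\s{Id}\big(\s{Id}(A,x,y),\,t(x,y,z),\,z\big),\qquad D_2=\s{Id}\big(\s{Id}(A,x,x),\,t(x,y,z),\,\s{refl}\,x\big)$$
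are types. The computation rule gives $t(x,x,\s{refl}\,x)=\s{refl}\,x$, so both are inhabited at $(x,x,\s{refl}\,x)$. By the elimination rule both are inhabited in general. Substituting $(a,a,c)$, we find that the term $t(a,a,c)$ of $\s{Id}(A,a,a)$ is propositionally equal both to $c$ and to $\s{refl}\,a$. Symmetry and transitivity give the second assertion.

For $A=\s U_0$ and $a=\s N_2$ this contradicts univalence, which provides a loop inducing the transposition of $\s N_2$ \cite[Example 3.1.9]{HoTT}. That argument can be carried out in the fully annotated theory, and hence for every choice.
\end{proof}

A {\em model} of a system of rules is a C-system with one operation for each formation or typing rule. The operation takes all the data of the premises as arguments, commutes with pull-backs, and satisfies the typed equations. An {\em interpretation} in a model is a homomorphism from the term C-system which takes the conclusion of each rule to the result of the operation on the images of its premises. Initiality would provide an interpretation in every model.

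\begin{proposition}\label{noninit}
\begin{enumerate}
\item The theory $MLTT72$, in the signature displayed in \cite[Example 7.2]{V1}, has a model in which it has no interpretation.
\item The theory $\PT$ has a model in which it has no interpretation. Its underlying C-system is the one defined by the universe $W_{\kappa_\omega}$ without labels.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take the C-system defined in $Sets$ by the universe of non-empty sets in $H_{\kappa_1}$. Let the universe $V$ of the theory be the set of non-empty sets in $H_{\kappa_0}$. Interpret $\Pi$, $\Sigma$, $+$ and $N$ as usual, and $N_k$ by $\{1,\dots,k,\bot\}$. The eliminator $R_k$ with motive $C$ sends $\bot$ to a chosen element $\varepsilon(C)\in C(\bot)$. Any choice of $\varepsilon$ gives a model.

In the context $P:N_2\to V,\ c:N_2$ the judgement
$$R_2(c,i(0),i(0)):N+P(c),$$
where $i$ is the left injection, is derivable with the motive $z\mapsto N+P(z)$ and with the constant motive $N+P(c)$. Take a non-constant $P$ and $c=\bot$. The two motives are then different families with the same infinite fiber at $\bot$. Choose $\varepsilon$ to take different values on them. An interpretation would send one term to two different sections.

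(2) Any choice of classifying maps, by (K1), for the families in the table of Section \ref{sec.univ} makes this C-system a model. Here the subobjects $U_{\kappa_i}$ and $W_{\kappa_i}$ are used in place of $\U_i$ and $\V_i$. Put $A=\s N_1+\s N_1$ and $A'=\s N_1+\s N_2$. The types $A\to\s N$ and $A'\to\s N$ have the discrete fibers $\mathbf N^2$ and $\mathbf N^3$. Choose a bijection between them which does not preserve the first coordinate. These fibers lie over different vertices of the domain of the product operation, so we may choose their well-orderings to correspond under this bijection. The two types are then the same vertex of $W_{\kappa_0}$.

Consequently the context $e:\s{Eq}(\s V_0,A\to\s N,A'\to\s N),\ f:A\to\s N$ would be interpreted by $\mathbf N^2$. In this context the judgement $\s{app}(f,\s{inl}(1_1)):\s N$ is derivable with the domain $A$ and, by reflection, with the domain $A'$. The two results are the first coordinates on $\mathbf N^2$ and on $\mathbf N^3$, which differ.
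\end{proof}

\begin{remark}\rm
Voevodsky observes in \cite[Example 7.2]{V1} that the eliminators ought to have their motives as arguments. Part (1) confirms that omitting them destroys initiality. It does not prevent an interpretation in simplicial sets, since forgetting the domains of abstractions maps $MLTT72$ to $\PT$. The argument of part (2) is adapted from the cardinal model of Bauer and Winterhalter \cite{Wi}. It explains why the universe had to be modified in Section \ref{sec.univ}.
\end{remark}

\subsection{Interpretation in Grothendieck $\infty$-toposes.}\label{sec.topos}

Let $\PT'$ be the part of $\PT$ formed by $\Pi$, $\Sigma$, $\s{Id}$, the $\s U_i$ and the $\s{ua}_i$, together with a type $\s N$ whose recursor records its motive. It includes the untyped conversion rule.

We use the following results of Shulman \cite[Theorems 5.22, 6.3 and 11.1]{Sh}. Every Grothendieck $\infty$-topos is presented by a right proper simplicial model category $\E$ whose cofibrations are the monomorphisms. Its objects are the simplicial presheaves on a small simplicial category, so it is a category of presheaves on a small category $\mathcal D$. It has the following properties.
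\begin{enumerate}
\item[(T1)] Each map has a set of {\em structures}, functorial under pull-back, which is non-empty exactly when the map is a fibration. For every $Y\to X$, the structures on its pull-backs are represented by an object over $X$. If $Y\to X$ is a fibration, then every structure on its restriction to a subobject of $X$ extends to $X$.
\item[(T2)] For every sufficiently large inaccessible $\alpha$ there is a univalent $\alpha$-small fibration, with a fibrant base $U'_\alpha$, of which every $\alpha$-small fibration is a pull-back. The $\alpha$-small fibrations are closed under composition, dependent products and fiberwise path objects.
\item[(T3)] There is a fibrant object of natural numbers which satisfies the elimination and computation rules for fibrations in every context.
\end{enumerate}

\begin{theorem}\label{topos}
For every such $\E$ there are arbitrarily large $\kappa$, and a fibration $p$ whose pull-backs are the $\kappa$-small fibrations, such that $\PT'$ has an interpretation in $CC(\E,p)$. It takes $\Pi$, $\Sigma$ and $\s{Id}$ to dependent products, composites and path objects.
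\end{theorem}
\begin{proof}
Define $W_\alpha$ and $L_\alpha$ as in Section \ref{sec.univ}, with $\mathcal D$ in place of $\Delta$. Let an element of $U_\alpha$ at an object of $\mathcal D$ be an element of $W_\alpha$ together with a structure on the corresponding map. By (T1), $U_\alpha$ represents the structures on the universal map over $W_\alpha$, so the family over it is a fibration. For $\beta<\alpha$, the object $U_\beta$ is the inverse image of $W_\beta$ in $U_\alpha$.

Let $Y\to X$ be an $\alpha$-small fibration. A presentation of its restriction to a subobject of $X$ as a pull-back of the family over $U_\alpha$ extends to $X$. Indeed, we can well-order the remaining fibers and extend the structure by (T1).

Let $Z$ be the object of triples consisting of $A\in U_\alpha$, $A'\in U'_\alpha$ and an isomorphism $\El A\cong\El A'$. By the extension property, $Z\to U'_\alpha$ is a trivial fibration. So $Z$ is fibrant, and the family over it is univalent by Lemma \ref{ua}. By (T2) the map $Z\to U_\alpha$ has a section. Hence $U_\alpha$ is a retract of $Z$, and the projection in the definition of univalence for $U_\alpha$ is a retract of the one for $Z$. Thus $U_\alpha$ is fibrant and univalent.

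Choose sufficiently large inaccessible cardinals $\kappa_0<\lambda_0<\kappa_1<\lambda_1<\dots<\kappa_\omega<\lambda_\omega$ such that $\mathcal D$ and the object in (T3) lie in $H_{\kappa_0}$, and $U_{\kappa_i}\in H_{\lambda_i}$ for all $i$. Put $\U_i=U_{\kappa_i}\times L_{\lambda_i}$, $\T=\U_\omega$ and $\kappa=\kappa_\omega$. Define the codes $\pi$, $\sigma$, $id$, $nat$ and $u_{\U_i}$ as before, choosing now a structure as well as well-orderings. An element of the domain of a code which is formed from types in $\U_i$ lies in $H_{\lambda_i}$, and $\U_i$ is $\kappa_{i+1}$-small. So Proposition \ref{codes} holds for these codes, with the same proof.

Sections \ref{sec.coh} and \ref{sec.main} use only that proposition and univalence. They apply without change to $\Pi$, $\Sigma$, $\s{Id}$, the $\s U_i$ and the $\s{ua}_i$. The symbols $0$, $\s s$ and the recursor are fully annotated, and we interpret them by (T3) and Lemma \ref{annot}. It remains to check the two reduction steps of the recursor. Let $g$ be the function which it defines from admitted values of $C$, $d$ and $e$. A token of $\s{rec}(C,0,d,xy.e)$ is that of $g(0)$, which is the value of $d$. A token of $\s{rec}(C,\s s\,a,d,xy.e)$ is that of $g(\s s\,n)=e(n,g(n))$, where the token of $n$ belongs to the denotation of $a$. The token of $g(n)$ then belongs to the denotation of $\s{rec}(C,a,d,xy.e)$. By monotonicity the hypothesis of Lemma \ref{conv} holds, and Theorem \ref{general} gives the homomorphism.
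\end{proof}

\begin{thebibliography}{99}
\bibitem{AFH} C.~Angiuli, K.-B.~Hou (Favonia) and R.~Harper. Cartesian cubical computational type theory: constructive reasoning with paths and equalities. {\em Computer Science Logic}, 2018.
\bibitem{BM} B.~van den Berg and I.~Moerdijk. W-types in homotopy type theory. {\em Math. Structures Comput. Sci.} 25, 2015.
\bibitem{dB} M.~de Boer. {\em A proof and formalization of the initiality conjecture of dependent type theory}. Licentiate thesis, Stockholm University, 2020.
\bibitem{CH} E.~Cavallo and R.~Harper. Higher inductive types in cubical computational type theory. {\em Proc. ACM Program. Lang.} 3 (POPL), 2019.
\bibitem{CS} T.~Coquand and R.~Sterbac. From Tarski to Russell: bridging explicit and implicit presentations of type theory. arXiv:2611.37388, 2026.
\bibitem{Gi} J.-Y.~Girard. Linear logic. {\em Theoret. Comput. Sci.} 50, 1987.
\bibitem{HS} M.~Hofmann and T.~Streicher. The groupoid interpretation of type theory. In {\em Twenty-five years of constructive type theory}, Oxford University Press, 1998.
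\bibitem{Ho} D.~J.~Howe. Semantic foundations for embedding HOL in Nuprl. In {\em Algebraic Methodology and Software Technology}, LNCS 1101, 1996.
\bibitem{KL} K.~Kapulkin and P.~LeF.~Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). {\em J. Eur. Math. Soc.} 23, 2021.
\bibitem{KOR} J.~W.~Klop, V.~van Oostrom and F.~van Raamsdonk. Combinatory reduction systems: introduction and survey. {\em Theoret. Comput. Sci.} 121, 1993.
\bibitem{ML82} P.~Martin-L\"of. Constructive mathematics and computer programming. In {\em Logic, Methodology and Philosophy of Science VI}, North-Holland, 1982.
\bibitem{NPS} B.~Nordstr\"om, K.~Petersson and J.~M.~Smith. {\em Programming in Martin-L\"of's type theory}. Oxford University Press, 1990.
\bibitem{Sh} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.
\bibitem{St} T.~Streicher. {\em Semantics of type theory}. Birkh\"auser, 1991.
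\bibitem{Ta} P.~Taylor. {\em Practical foundations of mathematics}. Cambridge University Press, 1999.
\bibitem{Ue} T.~Uemura. A general framework for the semantics of type theory. {\em Math. Structures Comput. Sci.} 33, 2023.
\bibitem{HoTT} The Univalent Foundations Program. {\em Homotopy type theory: univalent foundations of mathematics}. Institute for Advanced Study, 2013.
\bibitem{V1} V.~Voevodsky. C-system of a module over a monad on sets. arXiv:1407.3394, 2014.
\bibitem{V2} V.~Voevodsky. Subsystems and regular quotients of C-systems. {\em Contemp. Math.} 658, 2016.
\bibitem{V3} V.~Voevodsky. A C-system defined by a universe category. {\em Theory Appl. Categ.} 30, 2015.
\bibitem{V4} V.~Voevodsky. A simple type system with two identity types. Note, 2013.
\bibitem{Wi} T.~Winterhalter. {\em Formalisation and meta-theory of type theory}. PhD thesis, Universit\'e de Nantes, 2020.
\end{thebibliography}

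\end{document}
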